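\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Conc}{\operatorname{Con_c}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wid}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Lattices of equational theories]{Lattices of equational theories:\\
A non-classification theorem}
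\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birkhoff and Mal'cev asked for a description of the lattices which occur
as the lattice of equational theories of a variety. Such a lattice is
algebraic with compact top element, and the further necessary conditions
found so far are weak forms of distributivity. We construct a
\emph{distributive} algebraic lattice with compact top element which does
not occur; it has $\aleph_2$ compact elements, the least number possible.
We then show that the problem has no axiomatic solution: no infinitary
sentence about compact elements characterises the lattices which occur,
even if it is prefixed by universal second-order quantifiers. The second proof
uses Garner's decomposition of operations into hyperaffine and unary parts
to obtain cartesian closed varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

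\section{Introduction}

In~\cite{Birkhoff}, and again in~\cite{Malcev}, the following problem was
raised: which lattices occur as the lattice of subvarieties of a variety
of algebras? It is usual to reverse the order, and to speak of the
\emph{lattice of equational theories} extending a given one; we call a
lattice \emph{representable} if it has this form. Every representable
lattice is algebraic and has a compact top element $\top$, and for a long
time nothing more was known. Then Lampe~\cite{Lampe86} discovered the
\emph{zipper condition}: if $\bigvee_i a_i=\top$ and $a_i\wedge c=z$ for
all $i$, then $c=z$. Further weak distributive laws were found by
Ern\'e~\cite{Erne} and Lampe~\cite{Lampe91}; see~\cite{Lampe94} for a
survey. In another direction, Newrly~\cite{Newrly} and
Nurakunov~\cite{Nurakunov} expressed the representable lattices as
congruence lattices of monoids with extra operations. This replaces the
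existence of a variety by the existence of another algebraic structure,
and leaves open the search for a criterion internal to the lattice.

The first test for any such criterion is the distributive case, where the
known obstructions vanish. Here the evidence has been positive. By a
theorem of Wehrung~\cite{Wehrung00}, each distributive algebraic lattice
with compact top element and at most $\aleph_1$ compact elements is the
ideal lattice of a unital ring $R$, and so is represented by the variety
of $R$-modules. To our knowledge, it has remained open whether some
variety will serve without the bound on cardinality. Our first main result
(Theorem~\ref{thm:distributive}) answers this.

\begin{Thm*}
There is a distributive algebraic lattice, with compact top element and
$\aleph_2$ compact elements, which is not the lattice of equational
theories of any variety.
\end{Thm*}

So no list of weak distributive laws can solve the problem of Birkhoff and
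Mal'cev. One might hope for a solution by axioms of some other kind. An
algebraic lattice is determined by its semilattice of compact elements,
which we also call representable when the lattice is so, and it is natural
to express axioms in terms of this semilattice. The zipper condition, for
example, is a countable conjunction of first-order statements, required to
hold for all choices of certain ideals. Our second main result
(Theorem~\ref{thm:nonclass}) excludes all axiomatisations of this shape,
and it is in this sense that we settle the problem negatively.

\begin{Thm*}
The class of representable semilattices is not closed under equivalence in
any of the infinitary logics $\mathcal L_{\infty\lambda}$. Nor can it be
defined by an infinitary sentence prefixed by universal quantifiers over
relations.
\end{Thm*}

Both proofs have points of contact with Garner's analysis of cartesian closed
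varieties~\cite{Garner}, which builds on work of Johnstone~\cite{Johnstone}.
In such a variety, a binary operation $w$ splits uniquely into a
\emph{hyperaffine} part, which is an element of a Boolean algebra, and a
\emph{unary} part, which is $w(y,y)$. The meet of the Boolean algebra is
given by substitution:
\begin{equation}\label{eq:product}
 (uv)(x,y)=u(v(x,y),y).
\end{equation}
In an arbitrary variety, the unary part and the product~\eqref{eq:product}
still make sense, but the hyperaffine part need not exist as an operation.
It has an analogue in a compact element of the lattice, the \emph{width} of $w$
(Definition~\ref{def:width}); this is the theory generated by equating $w$
with its own unary part. Widths retain enough Boolean behaviour to obstruct
representability. For the second theorem we also need many lattices which
\emph{are} representable, and here we use Garner's decomposition as it
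stands, to build cartesian closed varieties representing them
(Proposition~\ref{prop:chain}).

Our other main debt is to Wehrung's solution of Dilworth's congruence
lattice problem~\cite{Wehrung07}, whose bound was lowered to $\aleph_2$ by
R\r{u}\v{z}i\v{c}ka~\cite{Ruzicka}. From there we take the use of many
independent decompositions $\top=a_0^\xi\vee a_1^\xi$, the idea of an
``evaporation'' lemma, and the induction along chains. Wehrung's argument
requires a semilattice operation on the algebra. The
product~\eqref{eq:product} is neither commutative nor idempotent and,
because of unary parts, its zero absorbs on one side only. We overcome this
with a new family of semilattices, an evaporation lemma which can be
iterated (Lemma~\ref{lem:evap}), and a different induction
(Proposition~\ref{prop:main}). The form of our second theorem is modelled
on Wehrung's results for other classes in~\cite{Wehrung21,Wehrung23}. None
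of these results is assumed in our proofs.

\section{Background}\label{sec:background}

\subsection{Conventions}

By a \emph{semilattice} we mean a join-semilattice with least element
$\bot$ and greatest element $\top$; homomorphisms and subsemilattices are
to respect $\vee$, $\bot$ and $\top$. The ideals of a semilattice $S$ form
an algebraic lattice $\Idl(S)$ with compact top element, whose compact
elements form a copy of $S$, and every such lattice arises in this way.
The lattice $\Idl(S)$ is distributive just when $S$ is
\emph{distributive}, meaning that $s\le t\vee u$ implies $s=t'\vee u'$ for
some $t'\le t$ and $u'\le u$. We call a semilattice a \emph{power set} if
it is isomorphic to $\Pow(I)$ for some non-empty set $I$.

A \emph{character} of $S$ is a homomorphism $S\to\{0<1\}$; it \emph{kills}
$s$ if it sends $s$ to $0$. The pointwise join of two characters is a
character. For each $t\ne\top$, there is a character $\chi_t$ which kills
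exactly the elements below $t$. In particular, if $\bot\neq\top$, then
$\chi_\bot$ is the largest character.

The logic $\mathcal L_{\infty\lambda}$ allows conjunctions of arbitrary
sets of formulae, and quantification over fewer than $\lambda$ variables at
once; its formulae have fewer than $\lambda$ free variables. An
\emph{infinitary sentence} is a sentence of $\mathcal L_{\infty\lambda}$
for some $\lambda$.

\subsection{Algebraic theories and their congruences}

Our varieties are finitary and single-sorted, with any set of operation
symbols. We encode a variety by its \emph{algebraic theory}, or abstract
clone, $\T$. This comprises the sets $T(n)$ of $n$-ary term operations for
$n\ge1$, the projections $\pi_1,\dots,\pi_n\in T(n)$, and the substitution
maps $T(n)\times T(m)^n\to T(m)$, written $(t,u)\mapsto t(u)$.

\begin{Defn}[Congruence, representable semilattice]
A \emph{congruence} on $\T$ is a family of equivalence relations on the
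sets $T(n)$ which is compatible with substitution. We write $\Con(\T)$ for
the lattice of congruences, and $\Conc(\T)$ for its semilattice of compact
elements. A semilattice is \emph{representable} if it is isomorphic to some
$\Conc(\T)$.
\end{Defn}

Congruences on $\T$ are the same as equational theories extending that of
the variety, so $\Con(\T)$ is the lattice of the introduction. Its top
element is generated by the pair $(\pi_1,\pi_2)$ in $T(2)$. Since
substitution is finitary, joins in $\Con(\T)$ are computed in each arity as
joins of equivalence relations.

\subsection{Hyperaffine--unary theories}

An operation $h\in T(n)$ is \emph{hyperaffine} if it satisfies
$h(x,\dots,x)=x$ and
\[
 h(h(x_{11},\dots,x_{1n}),\dots,h(x_{n1},\dots,x_{nn}))=h(x_{11},\dots,x_{nn}).
\]
The theory $\T$ is \emph{hyperaffine--unary} if each $t\in T(n)$ can be
written in exactly one way as $h(m(x_1),\dots,m(x_n))$ with $h$ hyperaffine
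and $m$ unary.

\begin{Defn}[Dual operations]\label{def:dual}
Let $X=(X_p)_{p\in I}$ be a family of sets. The theory $\T_X$ has as its
$n$-ary operations the families of functions
$t_p\colon X_p\to\{1,\dots,n\}\times X_p$. The projections are given by
$(\pi_j)_p(x)=(j,x)$, and substitution by $t(u)_p(x)=(u_j)_p(x')$, where
$t_p(x)=(j,x')$. We use the same notation when $X$ is a single set.
\end{Defn}

We will use the following two results of~\cite{Garner}. They are stated
there for arbitrary arities; in a finitary variety only finite arities
need be checked, since each operation involves finitely many variables.

\begin{Thm}[{\cite[Theorem~5.5 and Proposition~5.8]{Garner}}]\label{thm:garner}
\leavevmode
\begin{enumerate}[(i)]
\item A variety is a cartesian closed category if, and only if, its theory
is hyperaffine--unary.
\item Each theory $\T_X$ is hyperaffine--unary.
\end{enumerate}
\end{Thm}

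In (ii), which is the case $\mathrm{Set}^I$ of the cited proposition, the
hyperaffine part of $t$ is given by the first components of the maps $t_p$,
and the unary part by their second components.

\section{Widths of binary operations}\label{sec:width}

In this section, we isolate the structure on binary operations which
obstructs representability. Recall that a \emph{left zero} of a monoid is
an element $0$ such that $0u=0$ for all $u$.

\begin{Defn}[Distance, connected distance]
Let $M$ be a monoid with a chosen left zero $0$, and $S$ a semilattice. An
$S$-valued \emph{distance} on $M$ is a function
$\delta\colon M\times M\to S$ such that, for each $s\in S$, the relation
\[
 u\equiv_s v\iff\delta(u,v)\le s
\]
is a monoid congruence. It is \emph{connected} if, whenever
$a\vee b=\top$, the elements $0$ and $1$ are related by the join of the
equivalence relations $\equiv_a$ and $\equiv_b$.
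\end{Defn}

Note that any distance is symmetric and satisfies
\begin{equation}\label{eq:distance}
 \delta(u,u)=\bot\qquad\text{and}\qquad
 \delta(uv,u'v')\le\delta(u,u')\vee\delta(v,v').
\end{equation}

\begin{Prop}\label{prop:binary}
For any theory $\T$, the set $T(2)$ is a monoid under the
product~\eqref{eq:product}, with identity $1=\pi_1$ and left zero
$0=\pi_2$. Taking $\delta(u,v)$ to be the congruence generated by $(u,v)$
gives a connected $\Conc(\T)$-valued distance on $T(2)$ with
$\delta(0,1)=\top$.
\end{Prop}

\begin{proof}
Both bracketings of $uvw$ are equal to $u(v(w(x,y),y),y)$, and the claims
about $1$ and $0$ are immediate. The relation $\equiv_s$ is the binary
component of the congruence $s$, and it respects the product because this
is defined by substitution. If $a\vee b=\top$, then
$(\pi_2,\pi_1)\in a\vee b$, and this join is computed in $T(2)$ as a join
of equivalence relations. Finally, $(\pi_2,\pi_1)$ generates $\top$.
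\end{proof}

In this monoid, $u0$ is the operation $u(y,y)$, that is, the unary part of
$u$. We now measure its distance from $u$:

\begin{Defn}[Width]\label{def:width}
Given a distance $\delta$ on a monoid with left zero, the \emph{width} of
an element $u$ is $\wid u=\delta(u,u0)$.
\end{Defn}

\begin{Rk}
Suppose that $\T$ is hyperaffine--unary, and that $u\in T(2)$ has
hyperaffine part $h$ and unary part $m$. Then $u0$ has hyperaffine part
$\pi_2$ and unary part $m$. By uniqueness of decompositions, $\wid u=\bot$
just when $h$ is the least element $\pi_2$ of the Boolean algebra of binary
hyperaffine operations, whatever $m$ may be. The next lemma shows that, in
every theory, widths behave as though the product were a meet.
\end{Rk}

\begin{Lemma}\label{lem:width}
For any distance on a monoid with left zero, we have:
\begin{enumerate}[(i)]
\item $\delta(uv,uv')\le\wid u$;
\item $\wid{uv}\le\wid u$ and $\wid{uv}\le\wid v$;
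\item $\wid u\le\wid v\vee\delta(u,v)$;
\item $\wid 0=\bot$ and $\wid1=\delta(0,1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Modulo $\wid u$ we have $uv\equiv u0v=u0=u0v'\equiv uv'$, which is (i).
Taking $v'=v0$ gives the first half of (ii); for the second, $v\equiv v0$
implies $uv\equiv uv0$. For (iii), modulo $\wid v\vee\delta(u,v)$ we have
$u\equiv v\equiv v0\equiv u0$. Lastly, (iv) holds since $00=0=10$.
\end{proof}

\section{The semilattices $\Gamma(\Omega)$}\label{sec:gamma}

In this section, we construct our semilattices. They are directed unions of
power sets, arranged so that characters can be amalgamated freely. We fix
an infinite regular cardinal $\lambda$, and call a set \emph{small} if it
has fewer than $\lambda$ elements. Only the case $\lambda=\aleph_0$ is
needed for our first main result.

\subsection{The construction}

For a set $\Omega$, let $\I(\Omega)$ be the disjoint union of $\Omega$ and
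the set of pairs $(X,i)$ with $X\subseteq\Omega$ small and $0<i<\lambda$ an
ordinal. We give $\I(\Omega)$ the strict order in which
\[
 \xi<(X,i)\iff\xi\in X,\qquad
 (Y,j)<(X,i)\iff Y\subseteq X\text{ and }j<i,
\]
and the elements of $\Omega$ are minimal. This order is well-founded, and
by regularity each small subset has a strict upper bound. For
$X\subseteq\Omega$, the subset $\I(X)$ is a down-set of $\I(\Omega)$, and
$\I(X)\cap\I(Y)=\I(X\cap Y)$.

\begin{Defn}[States]\label{def:states}
We define semilattices $S_p$ for $p\in\I(\Omega)$, and homomorphisms
$\varphi_{qp}\colon S_q\to S_p$ for $q<p$, by recursion on $p$. Given a
down-set $D$ on which these have been defined, a \emph{state} on $D$ is a
family of characters $(\sigma_q\colon S_q\to\{0,1\})_{q\in D}$ with
$\sigma_q\varphi_{rq}=\sigma_r$ whenever $r<q$ in $D$.
\begin{itemize}
\item For $\xi\in\Omega$, we put $S_\xi=\Pow(\{0,1\})$, with atoms
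$a_0^\xi=\{0\}$ and $a_1^\xi=\{1\}$.
\item For $p=(X,i)$, we let $\Sigma_p$ be the set of states on
$\{q:q<p\}$, and put
\[
 S_p=\Pow(\Sigma_p),\qquad
 \varphi_{qp}(s)=\{\sigma\in\Sigma_p:\sigma_q(s)=1\}.
\]
\end{itemize}
\end{Defn}

Each $\varphi_{qp}$ is a homomorphism because each $\sigma_q$ is one, and
the compatibility condition on states gives
$\varphi_{qp}\varphi_{rq}=\varphi_{rp}$.

\begin{Lemma}\label{lem:states}
A state on a down-set of $\I(\Omega)$ extends to a state on $\I(\Omega)$.
Consequently, each $\Sigma_p$ is non-empty and each $\varphi_{qp}$ is
injective.
\end{Lemma}

\begin{proof}
We define the missing characters $\sigma_p$ by recursion. If $p\in\Omega$,
choose any character of $S_p$. Otherwise, the characters $\sigma_q$ for
$q<p$ constitute an element $\sigma\in\Sigma_p$, and we put $\sigma_p(s)=1$
just when $\sigma\in s$. Then $\sigma_p\varphi_{qp}=\sigma_q$ by
definition, as required.

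Extending the empty state shows that $\Sigma_p$ is non-empty. Now let
$q<p$ and $s\not\le t$ in $S_q$. The character $\chi_t$ of $S_q$ and its
composites with the maps $\varphi_{rq}$ form a state on $\{r:r\le q\}$.
Extending this state yields an element of $\varphi_{qp}(s)$ which is not in
$\varphi_{qp}(t)$.
\end{proof}

\begin{Defn}[The semilattice $\Gamma(\Omega)$]
We write $\Gamma(\Omega)$ for the directed colimit of the $S_p$, and regard
each $S_p$ as a subsemilattice of it. For $X\subseteq\Omega$, we identify
$\Gamma(X)$ with the union of the $S_p$ for $p\in\I(X)$. For each
$s\in\Gamma(\Omega)$, we choose a small set $\supp(s)\subseteq\Omega$ such
that $s\in\Gamma(\supp(s))$.
\end{Defn}

Being a directed union of power sets, $\Gamma(\Omega)$ is distributive and
has $\bot\ne\top$. Moreover, each of its small subsets lies in a single
$S_p$. We have $a_0^\xi\vee a_1^\xi=\top$ for every $\xi$. From now on, we
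read the subscript of $a_k^\xi$ modulo $2$, and for a finite
$A\subseteq\Omega$ we write $a_k^A=\bigvee_{\xi\in A}a_k^\xi$.

\subsection{Amalgamation and evaporation}

A character of $\Gamma(X)$ is the same thing as a state on $\I(X)$. So from
Lemma~\ref{lem:states} we obtain:

\begin{Lemma}\label{lem:amalg}
\leavevmode
\begin{enumerate}[(i)]
\item Let $X_1,\dots,X_r\subseteq\Omega$, and let $\psi_j$ be a character
of $\Gamma(X_j)$ for each $j$. If $\psi_j$ and $\psi_l$ agree on
$\Gamma(X_j\cap X_l)$ for all $j,l$, then the $\psi_j$ have a common
extension to a character of $\Gamma(\Omega)$.
\item If $A\subseteq\Omega$ is finite and $k\in\{0,1\}$, then every
character of $\Gamma(\Omega\setminus A)$ extends to a character of
$\Gamma(\Omega)$ which kills $a_k^A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (i), since $\I(X_j)\cap\I(X_l)=\I(X_j\cap X_l)$, the $\psi_j$ combine to
give a state on the down-set $\bigcup_j\I(X_j)$, which we extend. In (ii),
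we enlarge the given state to the down-set $\I(\Omega\setminus A)\cup A$ by
choosing, for each $\xi\in A$, a character of $S_\xi$ which kills
$a_k^\xi$. This involves no new compatibility conditions, and we may extend
again.
\end{proof}

\begin{Defn}[Negligible element]
Let $\beta\in\Omega$. An element $x\in\Gamma(\Omega)$ is
\emph{$\beta$-negligible} if $\bot$ is the only element of
$\Gamma(\Omega\setminus\{\beta\})$ below $x$.
\end{Defn}

Anything below a $\beta$-negligible element is $\beta$-negligible. If $x$
is $\beta$-negligible, then $x\neq\top$, and $\chi_x$ agrees with
$\chi_\bot$ on $\Gamma(\Omega\setminus\{\beta\})$. Conversely, $x$ is
$\beta$-negligible if it is killed by any character which agrees with
$\chi_\bot$ there. In particular, $a_0^\beta$ and $a_1^\beta$ are
$\beta$-negligible by Lemma~\ref{lem:amalg}(ii), although their join is
not. The following lemma gives a condition under which negligibility does
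pass to a join.

\begin{Lemma}[Evaporation]\label{lem:evap}
Let $\beta\in\Omega$, let $A$ and $C$ be disjoint finite subsets of
$\Omega\setminus\{\beta\}$, and let $k\in\{0,1\}$. Suppose that
\[
 x\in\Gamma(\Omega\setminus C),\quad x\le a_k^A
 \qquad\text{and}\qquad
 y\in\Gamma(\Omega\setminus A),\quad y\le a_k^C.
\]
If $x$ and $y$ are $\beta$-negligible, then so is $x\vee y$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:amalg}(ii), there are characters $\chi_x'$ and $\chi_y'$
of $\Gamma(\Omega)$ such that $\chi_x'$ agrees with $\chi_x$ on
$\Gamma(\Omega\setminus C)$ and kills $a_k^C$, while $\chi_y'$ agrees with
$\chi_y$ on $\Gamma(\Omega\setminus A)$ and kills $a_k^A$. Consider the
three characters
\begin{align*}
 \psi_1&=\chi_x\vee\chi_y'&&\text{restricted to }\Gamma(\Omega\setminus C),\\
 \psi_2&=\chi_x'\vee\chi_y&&\text{restricted to }\Gamma(\Omega\setminus A),\\
 \psi_3&=\chi_\bot&&\text{restricted to }\Gamma(\Omega\setminus\{\beta\}).
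\end{align*}
Since $x\le a_k^A$, the first of these kills $x$; and since $y\le a_k^C$,
the second kills $y$.

On $\Gamma(\Omega\setminus(A\cup C))$, both $\psi_1$ and $\psi_2$ are equal
to $\chi_x\vee\chi_y$. On $\Gamma(\Omega\setminus(C\cup\{\beta\}))$, we
have $\chi_x=\chi_\bot$ by negligibility of $x$; as $\chi_\bot$ is the
largest character, it follows that $\psi_1=\psi_3$ there. In the same way,
$\psi_2=\psi_3$ on $\Gamma(\Omega\setminus(A\cup\{\beta\}))$. So by
Lemma~\ref{lem:amalg}(i), the three characters have a common extension.
This kills $x\vee y$ and agrees with $\chi_\bot$ on
$\Gamma(\Omega\setminus\{\beta\})$, whence $x\vee y$ is $\beta$-negligible.
\end{proof}

\section{Non-representable distributive lattices}\label{sec:negative}

We now combine widths with evaporation. Connectedness of a distance
provides, for each $\xi\in\Omega$, a chain from $0$ to $1$ in the monoid.
We will move along these chains one step at a time, showing at each step
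that some product of the elements reached has width $\bot$. The choice of
indices follows the pattern of Kuratowski's free set
theorem~\cite{Kuratowski}.

\begin{Prop}\label{prop:main}
Let $|\Omega|\ge\lambda^{++}$. Every connected $\Gamma(\Omega)$-valued
distance $\delta$ on a monoid with left zero satisfies $\delta(0,1)=\bot$.
\end{Prop}

\begin{proof}
For each $\xi\in\Omega$, connectedness gives elements
$0=e_0^\xi,e_1^\xi,\dots,e_n^\xi=1$ of the monoid, with $n\ge1$, such that
\begin{equation}\label{eq:chain}
 \delta(e_j^\xi,e_{j+1}^\xi)\le a_j^\xi\qquad\text{for $0\le j<n$;}
\end{equation}
here we repeat elements if necessary to make the parities alternate. As
$\lambda^{++}$ is regular and uncountable, there is a subset
$\Omega_0\subseteq\Omega$ of cardinality $\lambda^{++}$ on which $n$ is
constant.

By a \emph{word}, we mean a non-empty finite sequence
$\alpha=(\xi_1,\dots,\xi_r)$ in $\Omega_0$; we also write $\alpha$ for its
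set of entries. Put $e_k^\alpha=e_k^{\xi_1}\cdots e_k^{\xi_r}$, and call
$\alpha$ \emph{$k$-null} if $\wid{e_k^\alpha}=\bot$. We will prove by
induction on $k\le n$ that:
\begin{equation}\label{eq:claim}
 \text{each $\Omega'\subseteq\Omega_0$ of cardinality $\lambda^{++}$
 contains a $k$-null word.}
\end{equation}
This suffices, since $e_n^\alpha=1$ and $\wid1=\delta(0,1)$. The case $k=0$
holds since $e_0^\alpha=0$. So assume~\eqref{eq:claim} for some $k<n$, and
let $\Omega'$ be given.

\smallskip
\emph{Step 1: a supply of words.} Removing at most $\lambda^+$ elements
from $\Omega'$ does not change its cardinality. So by
applying~\eqref{eq:claim} repeatedly, we obtain a family $\A$ of
$\lambda^+$ pairwise disjoint $k$-null words in $\Omega'$. Fix a subfamily
$\A_0\subseteq\A$ of cardinality $\lambda$. For $\alpha\in\A$, write
$w_\alpha=e_{k+1}^\alpha$. By Lemma~\ref{lem:width}(iii),
\eqref{eq:distance} and~\eqref{eq:chain}, we have
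\begin{equation}\label{eq:switch}
 \wid{w_\alpha}\le\wid{e_k^\alpha}\vee\delta(e_{k+1}^\alpha,e_k^\alpha)
 \le a_k^\alpha.
\end{equation}

\emph{Step 2: the choice of indices.} First, choose $\beta\in\Omega'$ which
lies in no word of $\A$, and such that
\begin{equation}\label{eq:beta}
 \beta\notin\supp(\wid w)\quad
 \text{for each finite product $w$ of elements $w_\alpha$ with $\alpha\in\A$.}
\end{equation}
This is possible because at most $\lambda^+$ elements are excluded. We
abbreviate $e_i^\beta$ to $e_i$.

Next, consider the sets $\supp(\delta(we_{i-1},we_i))$, where $1\le i\le n$
and $w$ is a finite product of elements $w_\alpha$ with $\alpha\in\A_0$.
Their union has cardinality at most $\lambda$, and so meets at most
$\lambda$ words of $\A$. We may therefore choose a word
$\gamma\in\A\setminus\A_0$ which is disjoint from all these sets.

Finally, we choose $\alpha_1,\dots,\alpha_n\in\A_0$ in turn, writing
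\[
 W_0=1,\qquad W_i=w_{\alpha_i}W_{i-1},\qquad y_i=\wid{W_i\,e_i\,w_\gamma}.
\]
The element $y_{i-1}$ depends only on $\beta$, $\gamma$ and
$\alpha_1,\dots,\alpha_{i-1}$. Its support is small, and so meets fewer
than $\lambda$ words of $\A_0$. We take $\alpha_i$ to be disjoint from
$\supp(y_{i-1})$.

\smallskip
\emph{Step 3: each $y_i$ is $\beta$-negligible.} Since $e_0=0$, we have
$y_0=\wid0=\bot$. Suppose that $1\le i\le n$ and that $y_{i-1}$ is
$\beta$-negligible, and put
\[
 x_i=\delta(W_ie_{i-1},W_ie_i).
\]
By~\eqref{eq:distance} and~\eqref{eq:chain} we have $x_i\le a_{i-1}^\beta$,
so that $x_i$ is $\beta$-negligible. The choices of $\gamma$ and
$\alpha_i$, together with Lemma~\ref{lem:width}(i)--(ii)
and~\eqref{eq:switch}, give
\begin{align*}
 x_i&\in\Gamma(\Omega\setminus\gamma),&
 x_i&\le\wid{w_{\alpha_i}}\le a_k^{\alpha_i},\\
 y_{i-1}&\in\Gamma(\Omega\setminus\alpha_i),&
 y_{i-1}&\le\wid{w_\gamma}\le a_k^\gamma.
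\end{align*}
The words $\alpha_i$ and $\gamma$ are disjoint and do not contain $\beta$.
So by Lemma~\ref{lem:evap}, $x_i\vee y_{i-1}$ is $\beta$-negligible. On the
other hand,
\begin{align*}
 y_i&\le\wid{W_ie_{i-1}w_\gamma}\vee
       \delta(W_ie_{i-1}w_\gamma,\,W_ie_iw_\gamma)
    &&\text{Lemma~\ref{lem:width}(iii)}\\
    &\le\wid{w_{\alpha_i}\,W_{i-1}e_{i-1}w_\gamma}\vee x_i
    &&\text{\eqref{eq:distance}}\\
    &\le y_{i-1}\vee x_i
    &&\text{Lemma~\ref{lem:width}(ii),}
\end{align*}
and so $y_i$ is $\beta$-negligible too.

\smallskip
\emph{Step 4: conclusion.} Since $e_n=1$, we have
$y_n=\wid{W_nw_\gamma}$, which lies in $\Gamma(\Omega\setminus\{\beta\})$
by~\eqref{eq:beta}. As it is also $\beta$-negligible, it is $\bot$. But
$W_nw_\gamma=e_{k+1}^\alpha$, where $\alpha$ is the concatenation
$\alpha_n\cdots\alpha_1\gamma$. So $\alpha$ is a $(k+1)$-null word in
$\Omega'$, which completes the induction.
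\end{proof}

\begin{Thm}\label{thm:distributive}
If $|\Omega|\ge\lambda^{++}$, then $\Gamma(\Omega)$ is not representable.
In particular, there is a distributive algebraic lattice, with compact top
element and $\aleph_2$ compact elements, which is not the lattice of
equational theories of any variety.
\end{Thm}

\begin{proof}
If $\Gamma(\Omega)\cong\Conc(\T)$, then Propositions~\ref{prop:binary}
and~\ref{prop:main} give $\top=\delta(0,1)=\bot$, a contradiction. For the
second claim, take $\lambda=\aleph_0$ and $|\Omega|=\aleph_2$. Each element
of $\I(\Omega)$ now has finitely many predecessors, so by induction each
$S_p$ is finite. The elements $a_0^\xi$ are pairwise distinct, since by
Lemma~\ref{lem:states} a character may kill one of them and not another. So
$|\Gamma(\Omega)|=\aleph_2$, and $\Idl(\Gamma(\Omega))$ is as required.
\end{proof}

\begin{Rk}
The number $\aleph_2$ cannot be lowered. Indeed, the equational theories
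extending that of left $R$-modules correspond to the two-sided ideals of
$R$, and by~\cite{Wehrung00} each distributive algebraic lattice with
compact top element and at most $\aleph_1$ compact elements is the ideal
lattice of a unital ring.
\end{Rk}

\begin{Rk}
Proposition~\ref{prop:main} also shows that, for $|\Omega|\ge\lambda^{++}$,
the lattice $\Idl(\Gamma(\Omega))$ is not the congruence lattice of any
algebra whose operations include those of a monoid with a left zero. For
bounded lattices, this is the conclusion already reached, with a different
semilattice, in~\cite{Wehrung07,Ruzicka}.
\end{Rk}

\section{Chains of power sets and cartesian closed varieties}\label{sec:positive}

We have just seen that a directed union of power sets need not be
representable. Our aim in this section is to show that a
\emph{well-ordered} union of power sets always is, and by a cartesian
closed variety.

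\begin{Defn}[Realisation]
A \emph{realisation} of $\Pow(I)$ is a theory $\T_X$ as in
Definition~\ref{def:dual}, where $X=(X_p)_{p\in I}$ is a family of
non-empty sets. For $t,u\in T_X(n)$, we write
\[
 d(t,u)=\{p\in I:t_p\ne u_p\}\in\Pow(I).
\]
For $s\in\Pow(I)$, we write $h_s$ for the binary hyperaffine operation
which agrees with $\pi_1$ at each $p\in s$, and with $\pi_2$ at each
$p\notin s$.
\end{Defn}

Clearly $d(t,u)=\bot$ only if $t=u$, and for each ideal $J$ of $\Pow(I)$,
the pairs with $d(t,u)\in J$ form a congruence. We also have
\begin{equation}\label{eq:h}
 d(h_s,\pi_2)=s\qquad\text{and}\qquad h_{s\vee s'}=h_s(\pi_1,h_{s'}).
\end{equation}
A realisation may have many further congruences. The following lemma
eliminates these by passing to a larger theory.

\begin{Lemma}\label{lem:step}
Let $i>0$ be an ordinal, and let $(P_k)_{k\le i}$ be an increasing chain of
power sets, each a subsemilattice of the later ones. Let $(\T_k)_{k<i}$ be
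realisations of the $P_k$ which form a chain under $d$-preserving
embeddings, with union $\T$. Then there is a realisation $\T_i$ of $P_i$
and a $d$-preserving embedding $\T\to\T_i$ with the following property: if
$t,u\in T(n)$ and $t',u'\in T(m)$ satisfy $d(t',u')\le d(t,u)$, then there
are $c\in T_i(1)$ and $v\in T_i(m)^n$ with
\begin{equation}\label{eq:witness}
 c(t(v))=t'\qquad\text{and}\qquad c(u(v))=u'.
\end{equation}
\end{Lemma}

\begin{proof}
Identify $P_i$ with $\Pow(I)$, and fix $p\in I$. By a \emph{comodel} of
$\T$ we mean a set $Y$ with a homomorphism $\T\to\T_Y$; it \emph{satisfies}
$t=u$ if $t$ and $u$ have the same image. We claim that there is a
non-empty comodel $Y_p$ which satisfies $t=u$ just when $p\notin d(t,u)$.

By separating hyperaffine and unary parts, we may view comodels as
first-order structures. Each $t\in T(n)$ is interpreted by $n$ unary
predicates, which partition $Y$, and one unary function. Preservation of
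each projection and each substitution is then a first-order sentence, as is
each equation $t=u$. Given a pair $(t,u)$ with $p\in d(t,u)$, consider the
axioms for a comodel, together with the negation of $t=u$, and all
equations $t''=u''$ with $p\notin d(t'',u'')$. A finite set of these
sentences involves only operations from a single $\T_k$, and finitely many
equations $t_j=u_j$. We have
\[
 d(t,u)\not\le\textstyle\bigvee_j d(t_j,u_j)
\]
in $P_i$, as witnessed by $p$, and hence also in its subsemilattice $P_k$.
So some member of the family of sets defining $\T_k$ is a comodel of $\T_k$
which satisfies each $t_j=u_j$ but not $t=u$. By the compactness theorem,
the whole set of sentences has a model. We take $Y_p$ to be the disjoint
union of such models, one for each pair $(t,u)$ with $p\in d(t,u)$. It is
non-empty since $d(\pi_1,\pi_2)=\top$, and this proves the claim.

Now choose an infinite set $K_p$ with $|K_p|\ge|Y_p|$, and put
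$X_p=Y_p\times K_p$. This is a comodel, on which each operation acts
through the first factor, and it satisfies the same equations as $Y_p$.
Letting $p$ vary, we obtain a realisation $\T_i=\T_X$ and a homomorphism
$\T\to\T_i$ which preserves $d$, and so is injective.

It remains to verify~\eqref{eq:witness}. For each $p$, choose $y\in Y_p$;
if $p\in d(t,u)$, we require that $t$ and $u$ differ at $y$. Let
$c_p\colon X_p\to X_p$ be an injection with image $\{y\}\times K_p$. The
composites
\[
 t_p\circ c_p,\ u_p\circ c_p\colon X_p\to\{1,\dots,n\}\times X_p
\]
are injective. If $p\in d(t,u)$, they have disjoint images; otherwise they
are equal, and then also $t'_p=u'_p$. In either case there is a function
$v_p\colon\{1,\dots,n\}\times X_p\to\{1,\dots,m\}\times X_p$ with
$v_p\circ t_p\circ c_p=t'_p$ and $v_p\circ u_p\circ c_p=u'_p$. The $c_p$
constitute an element $c\in T_i(1)$, and the $v_p$ an element
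$v\in T_i(m)^n$, and these satisfy~\eqref{eq:witness}.
\end{proof}

\begin{Prop}\label{prop:chain}
Let $\mu$ be a limit ordinal, and let $S$ be the union of an increasing
chain $(P_i)_{i<\mu}$ of subsemilattices which are power sets. Then
$S\cong\Conc(\T)$ for the theory $\T$ of a cartesian closed variety.
\end{Prop}

\begin{proof}
Start from any realisation $\T_0$ of $P_0$, and use Lemma~\ref{lem:step} to
construct realisations $\T_i$ of $P_i$ for all $0<i<\mu$. Let $\T$ be their
union, with its $S$-valued function $d$. Each $\T_i$ is hyperaffine--unary
by Theorem~\ref{thm:garner}(ii). The same is then true of $\T$, since any
operation, and any two decompositions of it, lie in a single $\T_i$. So by
Theorem~\ref{thm:garner}(i), the variety of $\T$-models is cartesian
closed.

For each ideal $J$ of $S$, we have a congruence
$\theta_J=\{(t,u):d(t,u)\in J\}$ on $\T$. Every element of $S$ is a value
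of $d$ by~\eqref{eq:h}, so $J\mapsto\theta_J$ is an order-embedding
$\Idl(S)\to\Con(\T)$. To see that it is surjective, let $\theta$ be a
congruence, and put $J=\{d(t,u):(t,u)\in\theta\}$. By~\eqref{eq:witness},
\begin{equation}\label{eq:down}
 (t,u)\in\theta\ \text{ and }\ d(t',u')\le d(t,u)\quad\Longrightarrow\quad
 (t',u')\in\theta.
\end{equation}
It follows that $J$ is a down-set containing $\bot$, and that $\theta$
consists of the pairs with $d(t,u)\in J$. Finally, let $s,s'\in J$, choose
$i$ with $s,s'\in P_i$, and form $h_s$ and $h_{s'}$ in $\T_i$. Both are
$\theta$-related to $\pi_2$ by~\eqref{eq:down}, and hence so is
$h_{s\vee s'}=h_s(\pi_1,h_{s'})$. Thus $s\vee s'\in J$, so that $J$ is an
ideal and $\theta=\theta_J$. We conclude that $\Con(\T)\cong\Idl(S)$, and
the result follows on passing to compact elements.
\end{proof}

\section{The non-classification theorem}\label{sec:nonclass}

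We are now in a position to compare the non-representable semilattices of
Section~\ref{sec:negative} with the representable ones of
Section~\ref{sec:positive}. As $\lambda$ will vary, we write
$\Gamma_\lambda(\Omega)$ for $\Gamma(\Omega)$.

\begin{Defn}[Universal condition]
A \emph{universal condition} is an infinitary sentence $\varphi$ in the
language of semilattices enlarged by a set of relation symbols. A
semilattice \emph{satisfies} the condition if $\varphi$ holds for every
interpretation of the new symbols.
\end{Defn}

Ideals of $S$ are unary relations, and finite meets and joins of ideals are
first-order definable from them. So a universal condition on $S$ may
quantify universally over arbitrary elements of the lattice $\Idl(S)$. In
particular, the zipper condition is of this kind: by compactness of $\top$,
it need only be imposed for finite families $(a_i)$.

\begin{Thm}\label{thm:nonclass}
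\leavevmode
\begin{enumerate}[(i)]
\item For each infinite cardinal $\lambda$, there are distributive
semilattices $S$ and $S'$ satisfying the same sentences of
$\mathcal L_{\infty\lambda}$, such that $S$ is represented by a cartesian
closed variety and $S'$ is not represented by any variety.
\item If a universal condition is satisfied by every semilattice which is
represented by a cartesian closed variety, then it is satisfied by some
distributive semilattice which is not represented by any variety.
\end{enumerate}
Consequently, the representable semilattices are not characterised by any
class of $\mathcal L_{\infty\lambda}$-sentences for a fixed $\lambda$, nor
by any universal condition.
\end{Thm}

\begin{proof}
For (i), we may increase $\lambda$ and so assume it regular. Take
$S=\Gamma_\lambda(\lambda)$ and $S'=\Gamma_\lambda(\lambda^{++})$. The
latter is not representable by Theorem~\ref{thm:distributive}. Small
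subsets of $\lambda$ are bounded, so the pairs $(i,i)$ for $0<i<\lambda$
form a cofinal chain in $\I(\lambda)$. Thus $S$ is the union of the chain
of power sets $S_{(i,i)}$, and Proposition~\ref{prop:chain} applies.

To compare $S$ with $S'$, note that a bijection $f\colon X\to X'$ between
small subsets of $\lambda$ and $\lambda^{++}$ induces an isomorphism
$\I(X)\cong\I(X')$. By the recursion of Definition~\ref{def:states}, it
therefore induces an isomorphism
$f_\ast\colon\Gamma_\lambda(X)\to\Gamma_\lambda(X')$, and if $g$ extends
$f$ then $g_\ast$ extends $f_\ast$. Any small subset of $S$ lies in
$\Gamma_\lambda(Y)$ for some small $Y\supseteq X$, and $f$ extends to a
bijection from $Y$ to a small subset of $\lambda^{++}$. The same holds with
the roles of $S$ and $S'$ exchanged. By induction on formulae, it follows
that each $f_\ast$ preserves and reflects the truth of all formulae of
$\mathcal L_{\infty\lambda}$, evaluated in $S$ and $S'$. In particular, $S$
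and $S'$ satisfy the same sentences.

For (ii), let $\varphi$ be the condition, written using negation,
conjunction and existential quantification. Choose an infinite regular
cardinal $\mu$ which exceeds the number of subformulae and of variables of
$\varphi$. Choose a strong limit cardinal $\nu$ of cofinality greater than
$\mu$, and put $\lambda=\nu^+$. The distributive semilattice
$S'=\Gamma_\lambda(\lambda^{++})$ is not representable, so it suffices to
show that it satisfies the condition.

Suppose instead that $\varphi$ fails in $S'$ for some interpretation of the
relation symbols. Choose Skolem functions on $S'$ for the existential
subformulae of $\varphi$. There are at most $\mu$ of these functions, each
with fewer than $\mu$ arguments. By induction on subformulae, $\varphi$
also fails in any subsemilattice which is closed under them, when this is
given the induced relations.

We build an increasing chain $(P_i)_{i<\mu}$ of subsemilattices of $S'$,
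each a power set of cardinality less than $\nu$. Given $P_k$ for $k<i$, let
$Z_i$ consist of the elements of $\bigcup_{k<i}P_k$, together with the
values of the Skolem functions on arguments from this union. By the choice
of $\nu$, we have $|Z_i|<\nu$. So $Z_i$ is small, and lies in
$S_p=\Pow(\Sigma_p)$ for some $p$. Call two points of $\Sigma_p$ equivalent
if they belong to the same members of $Z_i$, and let $P_i\subseteq S_p$
consist of all unions of equivalence classes. This is a power set which
contains $Z_i$, and $|P_i|\le2^{2^{|Z_i|}}<\nu$, as required.

Since $\mu$ is regular, any family of fewer than $\mu$ elements of
$P=\bigcup_{i<\mu}P_i$ lies in a single $P_i$. Hence $P$ is closed under
the Skolem functions, and so does not satisfy the condition. But by
Proposition~\ref{prop:chain}, $P$ is represented by a cartesian closed
variety, contrary to hypothesis.
\end{proof}

The theorem applies equally to any class of varieties which contains the
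cartesian closed ones: the semilattices represented by such a class admit
no axiomatisation of either kind. It does not exclude descriptions with
existential second-order quantifiers, such as that of~\cite{Nurakunov}, or
with alternating ones. Nor does it bear on which \emph{finite} lattices are
representable; that part of the problem is left open here.

\end{document}
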